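\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Inference with Ambiguous Record Linkage\\ and Informative Identifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Study data and administrative outcomes often share only a coarse identifier, such as a name, that is itself related to treatments and outcomes. Outside randomized experiments, corrections for ambiguous linkage restrict this relationship. We show that valid inference needs no such restriction. If persons are drawn independently from an arbitrary distribution, the bias from false candidates is controlled by two intraclass correlations, each of which can be estimated within one file. We use this fact to construct finite-sample confidence intervals that allow for nonexperimental designs, overlapping candidate sets, and missing true records. For identifiers recorded without error, we determine the minimax length of valid intervals, up to constants, at every degree of ambiguity and informativeness. An explicit family of observationally equivalent populations attains our bias bound exactly.
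\end{abstract}

\section{Introduction}
\label{sec:intro}

Many studies observe treatments and covariates in one file and outcomes in another, with only a name, a birth date, or part of an identity number in common. A participant may then match several outcome records. These identifiers are also informative: people who share a name tend to share a region, a cohort, and a social background. Keeping only unique matches changes the population under study, and treating false candidates as unrelated noise introduces bias.

\citet{ferman2026} solve this problem for randomized experiments. They add up the outcomes of all candidates and use the known assignment probabilities to cancel the false ones in expectation. Their candidate sets must form a partition and contain the true record. They leave open the extension to overlapping sets and to nonexperimental designs. Behind both lies a general question: what do two unlinked files reveal when nothing is assumed about the identifier?

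We answer this question for bounded cross moments, assuming that persons are independent draws from an unrestricted distribution. The bias of the candidate sum is an inner product between two unknown vectors, one for each file. It cannot be estimated directly, because doing so would require removing the true matches from the sum. Within a single file, however, we know which pairs of records belong to different people. The squared length of each vector therefore has an unbiased estimator, and the Cauchy--Schwarz inequality bounds the bias by estimable quantities. A product inequality for positive semidefinite kernels turns this bound into a confidence interval that is valid at every sample size.

Our main result shows that this interval has the best possible order of length. Suppose there are about $N$ participants, each with about $\lambda$ false candidates. Let $K_A$ and $K_B$ count the pairs of people who share an identifier in each file, and let $\rho_A$ and $\rho_B$ be the intraclass correlations of the two variables over those pairs. Among intervals that are valid for every population, the minimax expected length is of order
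\begin{equation}
\min\left\{1,\ \frac1{\sqrt N}
+\lambda\sqrt{\bigl(\rho_A+K_A^{-1/2}\bigr)\bigl(\rho_B+K_B^{-1/2}\bigr)}\right\}.
\label{eq:intro-rate}
\end{equation}
With files of comparable size and fixed $\lambda$, the length is of order $N^{-1/2}$ if neither variable is clustered by identifier and $N^{-1/4}$ if only one is. If both are, the parameter is in general only partially identified, and the bound $\lambda\sqrt{\rho_A\rho_B}$ on the bias can be attained exactly. Thus, when linkage happens to be noninformative, the analyst obtains the usual rate without assuming that it is.

We also extend the analysis in three directions. A second interval converges to the sharp identified set for any distribution of cell effects. The number of participants whose true record is missing from their candidates can be bounded from the data. Finally, one random bit in the identifier restores the rate $N^{-1/2}$ at bounded ambiguity, however informative the remainder of the identifier is.

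The literature on linked data is surveyed by \citet{kamat2026}, who compare informative linkage to data missing not at random. Regression corrections rely on link probabilities and noninformative errors \citep{lahiri2005,chambers2009}. \citet{bukke2025} let errors depend on covariates, but not directly on the outcome. \citet{robach2026} allow causally relevant linking variables and obtain guarantees under conditions such as a vanishing share of false links. \citet{anderson2019} use sums over candidates with observational data, subtracting the expected contribution of false matches given the identifiers. In batched versions of the broken-sample problem \citep{degroot1971,bi2026}, every batch has the same distribution, so the identifier is uninformative by assumption.

The available alternatives without such restrictions are the bounds used in ecological inference and data combination \citep{duncan1953,ridder2007}, including the Cauchy--Schwarz bounds of \citet{jiang2025}. These depend on variation within cells and remain wide when the identifier is uninformative. Ours depend on variation between cells and exploit the fact that the participants appear in both files. The underlying decomposition of an aggregate covariance into individual and group components is well known \citep{steel2006}, as is the role of sample overlap in name-based estimators \citep{delpizzo2026}. \citet{mccartan2025} study aggregation bias through sensitivity parameters chosen by the analyst. The use of $U$-statistics to assess a product bias follows the spirit of \citet{liu2020}, and a rate $N^{-1/4}$ arises for a similar reason in \citet{li1989}. Our contributions are the finite-sample intervals, the matching lower bound, and the exact identification results.

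\section{Setup and oracle benchmark}
\label{sec:setup}

\subsection{Two files drawn from one population}

Person $i=1,\ldots,M$ is described by $O_i=(S_i,W_i,X_i,W_i',Y_i)$. The \emph{study file} lists $(W_i,X_i)$ for the participants, who have $S_i=1$, and $n=\sum_iS_i$ is its size. The \emph{administrative file} lists $(W_i',Y_i)$, omitting persons without a record, for whom we set $W_i'=\emptyset$. The identifiers $W_i$ and $W_i'$ may differ. Both files are unordered.

\begin{assumption}[Sampling]
\label{ass:iid}
Given $M$, the $O_i$ are independent and identically distributed, with $\Pr(S_i=1)>0$.
\end{assumption}

We maintain this assumption throughout. It allows identifiers, recording errors, and participation to depend arbitrarily on treatments and outcomes. For given functions $a$ and $b$ with values in $[-1,1]$, the target is
\[
\theta=\E[a(X)b(Y)\mid S=1].
\]
Section~\ref{sec:designs} relates such moments to causal parameters. Write $a_i=S_ia(X_i)$ and $b_i=b(Y_i)$.

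The probability bounds in Section~\ref{sec:finite} hold for every fixed $M$. For expectations and optimality, we take $M$ to be Poisson. Persons then form a Poisson process with a finite intensity measure $\Lambda$, which we call the \emph{population}. In the \emph{exact-identifier model}, $W_i=W_i'\in\{1,2,\ldots\}$, and the persons who share a value form a linkage cell.

\subsection{Candidate sums}

The analyst chooses a matching rule $\omega(w,w')=\ip{\phi(w)}{\psi(w')}$, where $\phi$ and $\psi$ take values in a separable Hilbert space, have norms at most $h\ge1$, and satisfy $\psi(\emptyset)=0$. Exact agreement corresponds to $\phi(w)=\psi(w)=e_w$ for orthonormal vectors $e_w$, and is our default in the exact-identifier model. Overlapping candidate sets $\mathcal C(w)$ of bounded numbers of identifier values correspond to $\phi(w)=\sum_{v\in\mathcal C(w)}e_v$ and $\psi(v)=e_v$. We say that \emph{coverage} holds if $\omega(W_i,W_i')=1$ for every participant.

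With $\xi_i=a_i\phi(W_i)$ and $\eta_i=b_i\psi(W_i')$, the observable candidate-sum total is
\[
T=\sum_{i,j}\ip{\xi_i}{\eta_j}=\sum_ia_i\sum_j\omega(W_i,W_j')\,b_j.
\]

\subsection{Oracle benchmark}

An analyst with exact links would compute $T^{\mathrm O}=\sum_ia_ib_i$. True pairs contribute $T^\omega=\sum_i\ip{\xi_i}{\eta_i}$ to the candidate sum, and $T^\omega=T^{\mathrm O}$ under coverage. Define
\[
\mu_A=\int\xi\,d\Lambda,\qquad \mu_B=\int\eta\,d\Lambda,\qquad
\Delta_A(\Lambda)=\|\mu_A\|^2,\qquad \Delta_B(\Lambda)=\|\mu_B\|^2.
\]
Since $\E\sum_{i\ne j}f(O_i,O_j)=\iint f\,d\Lambda\,d\Lambda$, the contribution of false pairs satisfies
\begin{equation}
|\E(T-T^\omega)|=|\ip{\mu_A}{\mu_B}|\le\sqrt{\Delta_A(\Lambda)\Delta_B(\Lambda)}.
\label{eq:cs}
\end{equation}
The two factors have unbiased estimators that require no links:
\[
U_A=\sum_{i\ne j}\ip{\xi_i}{\xi_j},\qquad U_B=\sum_{i\ne j}\ip{\eta_i}{\eta_j}.
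\]
All sums over $i\ne j$ use ordered pairs. We measure sample size and ambiguity by
\[
N(\Lambda)=\E n,\qquad
K_A(\Lambda)=\E\sum_{i\ne j}S_iS_j\ip{\phi(W_i)}{\phi(W_j)}^2,\qquad
K_B(\Lambda)=\E\sum_{i\ne j}\ip{\psi(W_i')}{\psi(W_j')}^2,
\]
and set $\rho_A=\Delta_A/K_A$, $\rho_B=\Delta_B/K_B$, and $\lambda=\sqrt{K_AK_B}/N$.

In the exact-identifier model, $\rho_A$ is the mean of $a_ia_j$ over pairs of participants who share a cell. It is the intraclass correlation when $a$ is standardized, and $\rho_B$ has the same interpretation. If participation rates are equal across cells, $\lambda$ is a participant's expected number of false candidates. The bound in \eqref{eq:cs}, per participant, is $\lambda\sqrt{\rho_A\rho_B}$. For example, it equals $0.04$ with two false candidates and intraclass correlations of $0.02$.

\section{Finite-sample results}
\label{sec:finite}

\subsection{A product inequality}

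To use \eqref{eq:cs}, we need a deviation bound for pair sums that involves only observable quantities, whatever the cell sizes. We obtain it from the following inequality.

\begin{lemma}[Products over pairs]
\label{lem:product}
Let $\zeta_1,\ldots,\zeta_M$ be i.i.d.\ in the unit ball of a separable Hilbert space, and let $k_{ij}=\ip{\zeta_i}{\zeta_j}$. Then
\[
\E\prod_{i<j}(1-k_{ij})\le1.
\]
If $\|\zeta_i\|^2\le1/2$, then $\Pr\{\sum_{i\ne j}(k_{ij}+k_{ij}^2)\le-2L\}\le e^{-L}$ for every $L>0$.
\end{lemma}

The passage from the product to the tail bound is the one used in empirical Bernstein inequalities for martingales \citep{fan2015}. Here each person enters $M-1$ factors, and positive semidefiniteness takes the place of the martingale property. Appendix~\ref{app:proofs} contains all proofs.

\subsection{Confidence intervals}

Define the observable sums
\[
V_A=\sum_{i\ne j}\ip{\xi_i}{\xi_j}^2,\qquad
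V_B=\sum_{i\ne j}\ip{\eta_i}{\eta_j}^2,\qquad
V_{AB}=\sum_{i,j}\ip{\xi_i}{\eta_j}^2.
\]
For tuning constants $s,t\in(0,1/(3h)]$ and $L>0$, let
\begin{equation}
r=r(s,t,L)=\frac{s^2U_A+t^2U_B+4(s^4V_A+2s^2t^2V_{AB}+t^4V_B)+2L}{2st}.
\label{eq:radius}
\end{equation}
When $U_A,U_B>0$, the first two terms contribute $\sqrt{U_AU_B}$ at the best ratio $t/s$. The remaining terms account for sampling variation. With $L=\log(4/\alpha)$ and $r_+=\max\{r,0\}$, define
\begin{equation}
I=\left\{x\in[-1,1]:\ \left|x-\frac Tn\right|\le\frac{r_+}{n}+\sqrt{\frac{2L}{n}}\right\},
\label{eq:interval}
\end{equation}
and set $I=[-1,1]$ if $n=0$. A version $I^{\mathrm{ad}}$ that needs no tuning replaces $r$ by
\[
\inf_{j,k\ge1}\ r\left(\frac{2^{1-j}}{3h},\ \frac{2^{1-k}}{3h},\ L+\log\{j(j+1)k(k+1)\}\right).
\]

\begin{proposition}[Validity with arbitrary identifiers]
\label{prop:valid}
For every $M$ and every distribution of $O_i$:
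\begin{enumerate}
\item[(i)] each of the events $T^\omega>T+r$ and $T^\omega<T-r$ has probability at most $e^{-L}$, for any fixed $s,t\in(0,1/(3h)]$ and $L>0$;
\item[(ii)] under coverage, each of $I$ and $I^{\mathrm{ad}}$ contains $\theta$ with probability at least $1-\alpha$.
\end{enumerate}
\end{proposition}

Under coverage, part (i) brackets the total that the analyst would have obtained with exact links. A poor choice of $s$ and $t$ lengthens the interval without affecting its validity.

\subsection{Missing and mistyped identifiers}

Coverage fails when identifiers contain errors or administrative records are missing. The extent of this failure is itself determined by a total over true pairs, so it can be bounded in the same way.

\begin{corollary}[Inference without coverage]
\label{cor:coverage}
Suppose $\omega\le1$. Let $T^1$ and $r^1$ be $T$ and $r$ computed with $a=b=1$, possibly with different $s$ and $t$. With probability at least $1-3e^{-L}$,
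\[
|T^{\mathrm O}-T|\le r+(n-T^1+r^1).
\]
Using this radius in \eqref{eq:interval}, with $L=\log(5/\alpha)$, gives a $1-\alpha$ confidence interval for $\theta$.
\end{corollary}

For a zero--one rule, the added term is an upper confidence bound on the number of participants whose true record is not a candidate. Its expectation exceeds the expected number by $\|s\mu_A-t\mu_B\|^2/(2st)$, evaluated at $a=b=1$, plus the sampling terms in \eqref{eq:radius}. Under exact agreement, this squared norm vanishes if the identifier has the same marginal distribution in both files and $t/s$ is the ratio of the expected size of the study file to that of the administrative file.

\section{Optimality theory}
\label{sec:optimal}

\subsection{Minimax length}

Fix numbers $N,K_A,K_B\ge1$ and $\Delta_A,\Delta_B\ge0$. Let $\cP$ be the class of populations that satisfy coverage, $N/2\le N(\Lambda)\le2N$, and
\[
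K_A(\Lambda)\le K_A,\qquad K_B(\Lambda)\le K_B,\qquad
\Delta_A(\Lambda)\le\Delta_A,\qquad\Delta_B(\Lambda)\le\Delta_B.
\]
We evaluate length over $\cP$, but require validity outside $\cP$ as well, since the analyst does not assume these bounds. Define
\[
R=\min\left\{1,\ \frac1{\sqrt N}+\frac{\sqrt{(\Delta_A+\sqrt{K_A})(\Delta_B+\sqrt{K_B})}}{N}\right\},
\]
which is the rate in \eqref{eq:intro-rate}. The following is our main result.

\begin{proposition}[Minimax length of valid intervals]
\label{prop:minimax}
There is a universal constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] For any matching rule, and suitable $s,t$ depending on $\cP$,
\[
\sup_{\Lambda\in\cP}\E_\Lambda|I|\le Ch^2\log(4/\alpha)\,R.
\]
The interval $I^{\mathrm{ad}}$ satisfies this bound for all classes simultaneously if $\log\log(16+N+K_A+K_B+\Delta_A+\Delta_B)$ is added to $\log(4/\alpha)$.
\item[(ii)] Consider the exact-identifier model with $a(X)=X$ and $b(Y)=Y$ in $\{-1,1\}$. Let $\alpha\le1/4$, $K_A\le K_B$, $\Delta_A\le K_A$, and $\Delta_B\le K_B$. Every interval $\widehat I$, computed from the two files, that contains $\theta$ with probability at least $1-\alpha$ at every population in this model satisfies
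\[
\sup_{\Lambda\in\cP}\E_\Lambda|\widehat I|\ge R/C.
\]
\end{enumerate}
\end{proposition}

The three inequalities on $K$ and $\Delta$ in part (ii) hold for every population in the model. The result therefore covers small and large cells, as well as studies much smaller than the administrative file. When $K_A\asymp K_B\asymp\lambda N$ and $\lambda\ge1$, it gives the following orders, each capped at one.
\begin{center}
\begin{tabular}{llc}
\toprule
Clustering by identifier & Intraclass correlations & Minimax length\\
\midrule
Neither variable & $\rho_A=\rho_B=0$ & $(\lambda/N)^{1/2}$\\
One variable & $\rho_A=0$, $\rho_B>0$ fixed & $\lambda^{3/4}N^{-1/4}$\\
Both variables & $\rho_A,\rho_B>0$ fixed & $\lambda\sqrt{\rho_A\rho_B}$\\
\bottomrule
\end{tabular}
\end{center}

In the second row the candidate sum is unbiased, yet no valid interval attains the usual rate. The data cannot distinguish $\rho_A=0$ from a correlation of order $K_A^{-1/2}$, and the bias depends on the square root of that correlation. Randomization helps because it makes $\rho_A=0$ known.

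\subsection{The identified set}

We next let the number of cells grow in the exact-identifier model, with $X$ and $Y$ taking finitely many values. The intensities $\Lambda_1,\ldots,\Lambda_G$ of the cells are drawn independently from a law $\nu$. Cell sizes have a finite second moment, and the expected number of participants is positive. As $G\to\infty$, the target converges almost surely to $\theta(\nu)=\E T^{\mathrm O}/\E n$, where expectations in this subsection refer to one cell and average over $\nu$.

The data from a cell are its \emph{pattern}, the pair of histograms of $X$ and of $Y$. The identified set $\Theta(\nu)$ collects $\theta(\nu')$ over all laws $\nu'$ that give the same distribution of patterns as $\nu$. It is convex, because $\E n$ is common to these laws. Averaging \eqref{eq:cs} and applying Cauchy--Schwarz again gives
\begin{equation}
\Theta(\nu)\subseteq[\theta_T-\delta,\ \theta_T+\delta],\qquad
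\theta_T=\frac{\E T}{\E n},\qquad \delta=\frac{\sqrt{\E U_A\,\E U_B}}{\E n}.
\label{eq:outer}
\end{equation}
This bound uses only second moments. Nevertheless, it can exhaust the information in the full distribution of the data, at any mean cell size.

\begin{proposition}[Exact sharpness]
\label{prop:sharp}
Let $\pi\in(0,1]$, $\ell>0$, and $\gamma_1,\gamma_2\in(0,1/40]$ satisfy $c_*:=\ell\sqrt{\gamma_1\gamma_2}\le1/40$. There are laws $\nu_c$, $|c|\le c_*$, for binary variables, with participation rate $\pi$, mean cell size $5\ell$, and intraclass correlations $16\gamma_1/97$ and $16\gamma_2/97$, such that:
\begin{enumerate}
\item[(i)] all $\nu_c$ give the same distribution of the two files, while $\theta(\nu_c)=c$;
\item[(ii)] $\theta_T=0$ and $\delta=c_*$, so that \eqref{eq:outer} holds with equality;
\item[(iii)] with suitable $s,t$, the endpoints of $I$ converge almost surely to $-c_*$ and $c_*$.
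\end{enumerate}
\end{proposition}

For other laws, higher moments may narrow the set. A test-inversion construction, in the style of \citet{ignatiadis2022}, captures all such information. Enumerate the nonempty patterns as $o_1,o_2,\ldots$. Let $F_k$ count the cells with pattern $o_k$, and set $F_0=M$. Let $J$ be the convex hull of the targets of all populations $\Lambda'$ in the model that satisfy
\begin{equation}
|F_k-\E_{\Lambda'}F_k|\le(k+1)\sqrt{2\,\E_{\Lambda'}F_k/\alpha}\qquad\text{for all }k\ge0.
\label{eq:J}
\end{equation}

\begin{proposition}[Convergence to the identified set]
\label{prop:pointwise}
The interval $J$ contains $\theta$ with probability at least $1-\alpha$ at every population in the model. For every $\nu$, almost surely, $J$ is eventually contained in any $\epsilon$-neighborhood of $\Theta(\nu)$. Conversely, any interval with this validity property comes within $\epsilon$ of any given point of $\Theta(\nu)$ with probability at least $1-\alpha-o(1)$.
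\end{proposition}

Intersecting $I$ and $J$, each computed with $\alpha/2$, gives one valid interval that attains the minimax rate and is asymptotically sharp for every $\nu$.

\section{Nonexperimental designs}
\label{sec:designs}

Let $D$ be a treatment recorded in the study file, with propensity score $e$ bounded away from zero and one. Up to rescaling, take $a=(D-e)/\{e(1-e)\}$ and let $b$ be a bounded outcome. Under unconfoundedness, $\theta$ is the average treatment effect among participants. With Bernoulli assignment, $T/n$ is the baseline estimator of \citet{ferman2026}. More generally, $\Delta_A=0$ whenever the identifier does not predict treatment given the covariates, and our interval benefits from this condition without assuming it.

Unconfoundedness alone does not give point identification. In Proposition~\ref{prop:sharp}, interpret $a$ as $2D-1$, and take the potential outcomes to be independent of $D$ among participants, as is always possible for a given joint law of $(D,Y)$. Both variables have mean zero under $\nu_c$, so the limiting average effect is $2c$. No estimator can be consistent for all $c$.

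Least squares, two-stage least squares, linear difference-in-differences, and local linear regression discontinuity with a fixed bandwidth depend on administrative outcomes through finitely many totals of the form $T^{\mathrm O}$. Applying Proposition~\ref{prop:valid}(i) to each total, with a union bound, brackets the estimate that exact links would give. In the exact-identifier model with Poisson sampling, disjoint groups of cells are independent. The functions $a$ and $b$, including propensity scores and centering constants, can then be fitted on one group and used to bound the oracle total in another.

When both variables are clustered, the matching rule can sometimes remove the clustering. Suppose $W=W'=(Q,Z)$, where $Q$ is a name and $Z\in\{1,\ldots,d\}$, with $d\ge2$, consists of digits from an identity number. Take
\begin{equation}
\phi(Q,Z)=\psi(Q,Z)=\sqrt{\frac d{d-1}}\ e_Q\otimes\Bigl(e_Z-\frac1d\sum_{k=1}^de_k\Bigr).
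\label{eq:digits}
\end{equation}
Records with the same name receive weight one if their digits agree and $-1/(d-1)$ otherwise. This is the cancellation used in randomized sketches for join sizes \citep{alon2002}.

\begin{corollary}[Random digits]
\label{cor:digits}
With the rule \eqref{eq:digits}, $I$ is valid for every distribution of $(Q,Z,S,X,Y)$. If $Z$ is uniform and independent of $(Q,S,X,Y)$, then $\Delta_A=\Delta_B=0$ for all $a$ and $b$, and $K_A$ and $K_B$ are the expected numbers of pairs sharing a name in each file, divided by $d-1$. If also $N,K_A\ge1$, suitable tuning gives $\E|I|\le C\log(4/\alpha)\sqrt{(1+\lambda)/N}$.
\end{corollary}

\section{Discussion}
\label{sec:discussion}

Informative linkage differs from nonignorable missing data in a useful way. If persons are sampled independently, a false candidate can resemble a participant only to the extent that people with matching identifiers resemble one another within each file. This resemblance is observable. Together with the numbers of pairs available to measure it, it determines the minimax length of valid intervals.

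The sampling assumption has content. It excludes identifiers that force diversity within a cell, such as a household number shared by exactly one household head. The design-based results of \citet{ferman2026} need no sampling model and remain complementary to ours. Our results also require bounded variables, and the numerical constants in \eqref{eq:radius} are conservative. We prove optimality for exact identifiers. Choosing the best matching rule for a given pattern of overlap or recording error remains open.

\appendix

\section{Proofs}
\label{app:proofs}

Throughout, $C$ denotes a universal constant whose value may change.

\subsection{Proof of Lemma~\ref{lem:product}}

\begin{proof}
We show that the expected product cannot increase as the kernel is scaled up from zero. The case $M\le1$ is trivial. Otherwise let $Z(x)=\E\prod_{i<j}(1-xk_{ij})$, a polynomial with $Z(0)=1$. By symmetry among the pairs,
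\[
Z'(x)=-\binom M2\E\Bigl[\ip{f(\zeta_1)\zeta_1}{f(\zeta_2)\zeta_2}\prod_{3\le i<j}(1-xk_{ij})\Bigr],
\qquad f(\zeta)=\prod_{j\ge3}(1-x\ip{\zeta}{\zeta_j}).
\]
Condition on $\zeta_3,\ldots,\zeta_M$. The product inside the expectation is then fixed, and it is nonnegative for $x\in[0,1]$. The two arguments of the inner product are conditionally i.i.d., so its conditional expectation is the squared norm of their mean. Thus $Z'\le0$ on $[0,1]$, and $Z(1)\le1$.

For $|k|\le1/2$ we have $\log(1-k)\ge-k-k^2$. On the event in the second claim, the product is therefore at least $e^L$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:valid} and Corollary~\ref{cor:coverage}}

\begin{proof}
We apply the lemma to the unobserved linked records and bound the result by observable sums. For $\sigma\in\{-1,1\}$, take $\zeta_i=s\xi_i+\sigma t\eta_i$, so that $\|\zeta_i\|\le2/3$. Then
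\[
k_{ij}=s^2\ip{\xi_i}{\xi_j}+t^2\ip{\eta_i}{\eta_j}+\sigma st\ip{\xi_i}{\eta_j}+\sigma st\ip{\xi_j}{\eta_i}.
\]
Summing this identity, and applying Cauchy--Schwarz to its four terms, gives
\[
\sum_{i\ne j}k_{ij}=s^2U_A+t^2U_B+2\sigma st(T-T^\omega),\qquad
\sum_{i\ne j}k_{ij}^2\le4(s^4V_A+2s^2t^2V_{AB}+t^4V_B).
\]
By Lemma~\ref{lem:product}, $\sigma(T^\omega-T)\le r$ with probability at least $1-e^{-L}$. This proves part (i).

Given the participation indicators, $T^{\mathrm O}/n$ is an average of $n$ i.i.d.\ variables in $[-1,1]$ with mean $\theta$. By Hoeffding's inequality, it lies within $\sqrt{2L/n}$ of $\theta$ with probability at least $1-2e^{-L}$. Under coverage, $I$ therefore fails with probability at most $4e^{-L}=\alpha$. For $I^{\mathrm{ad}}$, take a union bound in part (i), using $\sum_{j\ge1}1/\{j(j+1)\}=1$.

For the corollary, write $\omega_i=\omega(W_i,W_i')$. Since $\omega_i\le1$,
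\[
|T^{\mathrm O}-T^\omega|=\Bigl|\sum_i(1-\omega_i)a_ib_i\Bigr|\le n-\sum_iS_i\omega_i.
\]
Part (i) with $a=b=1$ gives $\sum_iS_i\omega_i\ge T^1-r^1$ with probability at least $1-e^{-L}$. Combine this with the two-sided bound on $T^\omega$, and then with Hoeffding's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:minimax}(i)}

\begin{proof}
We bound the mean and the negative part of $r$, and then choose the tuning constants. We have $\E V_A\le K_A$ and $\E V_B\le K_B$. The operators $\int\xi\otimes\xi\,d\Lambda$ and $\int\eta\otimes\eta\,d\Lambda$ have squared Hilbert--Schmidt norms $\E V_A$ and $\E V_B$, and their inner product is $\E\sum_{i\ne j}\ip{\xi_i}{\eta_j}^2$. The diagonal terms of $V_{AB}$ sum to at most $n$ under coverage. Hence $\E V_{AB}\le2N+\sqrt{K_AK_B}$.

Replacing $L$ by $L+x$ increases $r$ by $x/(st)$. A negative radius forces one of the two events in Proposition~\ref{prop:valid}(i), so $\Pr\{r<-x/(st)\}\le2e^{-L-x}$ for $x\ge0$. Since $L\ge\log2$, integration gives $\E r_+\le\E r+1/(st)$. Therefore
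\begin{equation}
\E r_+\le\frac{s^2\Delta_A+t^2\Delta_B+4(s^2\sqrt{K_A}+t^2\sqrt{K_B})^2+2L+2}{2st}+8stN.
\label{eq:mean-radius}
\end{equation}

Put $A=\Delta_A+\sqrt{K_A}$, $B=\Delta_B+\sqrt{K_B}$, and $H=\max\{\sqrt{AB},\sqrt N\}$. Choose
\[
s^2=\frac{\sqrt{AB}}{9h^2AH},\qquad t^2=\frac{\sqrt{AB}}{9h^2BH}.
\]
These values are admissible because $A,B\ge1$. They satisfy $s^2A\le1/9$, $t^2B\le1/9$, and $st=1/(9h^2H)$. Thus \eqref{eq:mean-radius} gives $\E r_+\le Ch^2LH$. By Chebyshev's inequality, $\Pr(n<N/4)\le8/N$, so
\[
\E|I|\le\frac{16}N+\frac{8\,\E r_+}N+2\sqrt{\frac{8L}N}.
\]
Together with $|I|\le2$, this proves the first claim.

For $I^{\mathrm{ad}}$, round $s$ and $t$ down to the grid, which changes each by a factor of at most two. The resulting indices satisfy $j,k\le C\log(N+A+B)$. Applying \eqref{eq:mean-radius} at this grid point, with its enlarged value of $L$, proves the second claim.
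\end{proof}

\subsection{Proof of Proposition~\ref{prop:minimax}(ii)}

We first construct cells that have different targets and identical observable distributions. We then show that weak clustering cannot be distinguished from none.

\paragraph{Observationally equivalent cells.}
Take $\pi,\ell,\gamma_1,\gamma_2,c_*$ as in Proposition~\ref{prop:sharp}, and put $\kappa=1+1/\ell$. Let $(u,v)\in\R\times\R^4$ have density proportional to $e^{-u}\mathbf 1\{\|v\|\le u\}$. This is a gamma distribution on the Lorentz cone \citep{faraut1994}. Here $u$ is Gamma$(5)$ and, given $u$, $v$ is uniform on the ball of radius $u$. Hence $\E u=5$, $\E u^2=30$, $\E[v\mid u]=0$, and $\E vv'$ is five times the identity. Moreover,
\begin{equation}
\E\exp(\sigma u+\tau'v)=\{(1-\sigma)^2-\|\tau\|^2\}^{-5/2}\qquad\text{for }\|\tau\|<1-\sigma.
\label{eq:laplace}
\end{equation}
Indeed, a Lorentz transformation, which preserves volume and the cone, takes $(1-\sigma)u-\tau'v$ to $\{(1-\sigma)^2-\|\tau\|^2\}^{1/2}u$. Rescaling in five dimensions then gives \eqref{eq:laplace}.

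For $|c|\le c_*$, with coordinates indexed by $0,1,2,3$, define
\[
\Gamma_c=\begin{pmatrix}
1/16&0&0&\kappa c\\
0&\gamma_1&-c/\ell&0\\
0&-c/\ell&\gamma_2&0\\
\kappa c&0&0&16\kappa^2c_*^2+c^2
\end{pmatrix},
\qquad
z=\ell\bigl\{u\,(1,0,0,c)'+\Gamma_c^{1/2}v\bigr\}.
\]
The blocks on $\{0,3\}$ and $\{1,2\}$ have nonnegative determinants, so $\Gamma_c$ is positive semidefinite. A person has type $(a,b)\in\{-1,0,1\}\times\{-1,1\}$, where $a=0$ denotes a nonparticipant. With $p(\pm1)=\pi/2$ and $p(0)=1-\pi$, a cell contains independent Poisson numbers of each type, with means
\begin{equation}
\tfrac12p(a)\,(z_0+az_1+bz_2+abz_3).
\label{eq:intensity}
\end{equation}
Let $\nu_c$ be the law of these means.

\begin{lemma}[Equivalence]
\label{lem:equiv}
For every $e\in[-1,1]^4$ with $e_0=1$, we have $e'z\ge\ell u/6$. In particular, \eqref{eq:intensity} is nonnegative. The distribution of the pattern under $\nu_c$ does not depend on $c$.
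\end{lemma}

\begin{proof}
Since $\kappa c_*=c_*+\sqrt{\gamma_1\gamma_2}\le1/20$,
\[
|c|+\sqrt{e'\Gamma_ce}\le|c|+\sum_k\sqrt{(\Gamma_c)_{kk}}
\le\frac1{40}+\frac14+\frac2{\sqrt{40}}+\frac15+\frac1{40}<\frac56.
\]
The first claim follows from $\|v\|\le u$.

For the second, attach a variable $x_a$ to each study record and $y_b$ to each administrative record, with $x_0=1$. Write
\[
\bar x=\sum_ap(a)x_a,\qquad \dot x=\sum_aap(a)x_a,\qquad
\bar y=\frac{y_1+y_{-1}}2,\qquad \dot y=\frac{y_1-y_{-1}}2.
\]
Given $z$, the probability generating function of the pattern is $\exp(z'q)$, where
\[
q=(\bar x\bar y-1,\ \dot x\bar y,\ \bar x\dot y,\ \dot x\dot y)'.
\]
The absence of links is reflected in the identity $q_1q_2=(1+q_0)q_3$. For arguments near one, \eqref{eq:laplace} shows that the unconditional generating function is $\Phi_c(q)^{-5/2}$, where
\[
\Phi_c(q)=(1-\ell q_0-\ell cq_3)^2-\ell^2q'\Gamma_cq.
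\]
Using $\ell^2\kappa=\ell^2+\ell$,
\begin{align*}
\Phi_c(q)-\Phi_0(q)
&=-2\ell cq_3(1-\ell q_0)-2\ell^2\kappa cq_0q_3+2\ell cq_1q_2\\
&=2\ell c\{q_1q_2-(1+q_0)q_3\}=0.
\end{align*}
The generating functions agree on an open subset of $(0,1)^4$, so the distributions agree.
\end{proof}

For a population of $G$ such cells, with sums taken over cells,
\begin{equation}
\begin{gathered}
N(\Lambda)=\pi\sum z_0,\qquad K_A(\Lambda)=\pi^2\sum z_0^2,\qquad K_B(\Lambda)=\sum z_0^2,\\
\Delta_A(\Lambda)=\pi^2\sum z_1^2,\qquad\Delta_B(\Lambda)=\sum z_2^2,\qquad
\theta(\Lambda)=\frac{\sum z_3}{\sum z_0}.
\end{gathered}
\label{eq:functionals}
\end{equation}
The definition of $z$ gives $\E z_1=\E z_2=0$ and
\begin{equation}
\begin{gathered}
\E z_0=5\ell,\qquad\E z_3=5\ell c,\qquad\E z_0^2=\tfrac{485}{16}\ell^2,\\
\E z_1^2=5\ell^2\gamma_1,\qquad\E z_2^2=5\ell^2\gamma_2,\qquad\E z_1z_2=-5\ell c.
\end{gathered}
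\label{eq:moments}
\end{equation}
It also gives $\Var(z_0)\le6\ell^2$ and
\[
\Var(z_3-cz_0)\le5\ell^2(c_*/4+4\kappa c_*+c_*)^2\le180(1+\ell)^2c_*^2.
\]

\paragraph{The parametric term and two reductions.}
Consider $G'\ge N^2$ cells containing only participants, with mean $N(1+\theta ab)/(4G')$ for type $(a,b)$. These populations belong to $\cP$. Even with exact links, the $\chi^2$ divergence between $\theta=1/(4\sqrt N)$ and $\theta=0$ is $e^{1/16}-1$, so their total variation distance is below $1/6$. At $\theta=0$, the interval $\widehat I$ therefore contains both values with probability at least $1/3$. Its expected length is at least $1/(12\sqrt N)$.

It remains to obtain the second term of $R$. We will choose a large universal constant $C_0$, and then a large universal constant $C_1$. If $K_B<C_1$, that term is at most $2C_1/N$, and the parametric bound suffices. If $K_A>N^2$, replacing $K_A$ by $N^2$ and $\Delta_A$ by $\min\{\Delta_A,N^2\}$ shrinks $\cP$ and leaves $R=1$. We may thus assume $K_B\ge C_1$ and $K_A\le N^2$.

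\paragraph{Choice of parameters.}
Let $A'=\max\{\Delta_A,\sqrt{K_A}\}$ and $B'=\max\{\Delta_B,\sqrt{K_B}\}$, and set
\[
\pi=\sqrt{\frac{K_A}{K_B}},\quad
G=\left\lceil\frac{C_0N^2}{K_A}\right\rceil,\quad
\ell=\frac N{5\pi G},\quad
\gamma_2=\frac{B'}{40K_B},\quad
\gamma_1=\min\left\{\frac{A'}{40K_A},\frac1{1600\ell^2\gamma_2}\right\}.
\]
These parameters are admissible. They satisfy $G\ge C_0$, $\ell\ge\sqrt{K_AK_B}/(10C_0N)$, and
\begin{equation}
\frac{K_B}{50C_0}\le G\ell^2\le\frac{K_B}{25C_0},\qquad
c_*\ge\min\left\{\frac1{40},\ \frac{\sqrt{A'B'}}{400C_0N}\right\}.
\label{eq:choice}
\end{equation}

\paragraph{Separation of the targets.}
Let $\Pi_c$ draw $G$ cells independently from $\nu_c$. By Lemma~\ref{lem:equiv}, the data have the same distribution $\mathbb Q$ under every $\Pi_c$. Chebyshev's inequality gives
\begin{equation}
\Pi_c\Bigl\{\Bigl|\sum z_0-5G\ell\Bigr|>\tfrac52G\ell\Bigr\}\le\frac1G.
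\label{eq:size}
\end{equation}
Applying it also to the mean-zero sum $\sum(z_3-cz_0)$ yields
\[
\Pi_c\{|\theta(\Lambda)-c|>c_*/2\}\le232\left(\frac1G+\frac1{G\ell^2}\right)
\le232\left(\frac1{C_0}+\frac{50C_0}{C_1}\right)=:\epsilon.
\]
Validity under $\Pi_{c_*}$ implies $\mathbb Q(\sup\widehat I\ge c_*/2)\ge1-\alpha-\epsilon$. Validity under $\Pi_{-c_*}$ gives the same bound for the event $\inf\widehat I\le-c_*/2$. Hence
\begin{equation}
\mathbb Q(|\widehat I|\ge c_*)\ge\tfrac12-2\epsilon.
\label{eq:long}
\end{equation}

\paragraph{Removing undetectable clustering.}
Modify $\Pi_0$ by setting $z_1=0$ in all cells if $\Delta_A<\sqrt{K_A}$, and then setting $z_2=0$ in all cells if $\Delta_B<\sqrt{K_B}$. Call the result $\Pi^\circ$. The means remain nonnegative by Lemma~\ref{lem:equiv}. We show that each step changes the distribution of the data by at most $C/\sqrt{C_0}$ in total variation.

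For the first step, reveal the linked counts and $(u,v_0,v_2,v_3)$ in every cell, which can only increase the distance. Since $\Gamma_0$ is diagonal, $z_1=\ell\sqrt{\gamma_1}v_1$. Given $(u,v_0,v_2,v_3)$, the other coordinates of $z$ are fixed, while $z_1$ is symmetric and at most $\ell\sqrt{\gamma_1}u$ in absolute value. We use the usual second-moment calculation for mixtures \citep{ingster2003}. For Poisson vectors, the likelihood ratios of means $m+d$ and $m+\tilde d$ relative to $m$ have expected product $\exp(\sum_kd_k\tilde d_k/m_k)$. Thus, for one cell,
\[
1+\chi^2=\E\exp\Bigl\{z_1\tilde z_1\sum_{a,b}\frac{p(a)a^2/2}{z_0+bz_2+abz_3}\Bigr\},
\]
where $\tilde z_1$ is a conditionally independent copy of $z_1$. By Lemma~\ref{lem:equiv}, the sum is at most $6\pi/(\ell u)$. With $x=6\pi\ell\gamma_1$, symmetry gives
\[
1+\chi^2\le\E\cosh(xu)=\tfrac12\{(1-x)^{-5}+(1+x)^{-5}\}\le1+Cx^2\qquad\text{for }x\le\tfrac12.
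\]
Whenever this step is taken, $\gamma_1\le1/(40\sqrt{K_A})$, so \eqref{eq:choice} gives $Gx^2\le1/C_0$. The divergence over all cells is at most $e^{C/C_0}-1$, as required. The second step is the same with the indices 1 and 2 interchanged, whether or not $z_1$ was removed. Now $\sum_{a,b}p(a)b^2/2=1$, so $x=6\ell\gamma_2$, and again $Gx^2\le1/C_0$.

\paragraph{Conclusion.}
Under $\Pi^\circ$, the constraint on $N(\Lambda)$ fails with probability at most $1/C_0$, by \eqref{eq:size}. The two constraints on $K$ coincide. By \eqref{eq:functionals}--\eqref{eq:choice} and Markov's inequality, they fail with probability at most $2/C_0$. Next, $\Delta_A(\Lambda)$ is either zero or has mean $5G\pi^2\ell^2\gamma_1\le\Delta_A/C_0$, and the analogous statement holds for $\Delta_B(\Lambda)$. Therefore $\Pi^\circ(\cP)\ge1-5/C_0$. Together with \eqref{eq:long}, this gives
\[
\sup_{\Lambda\in\cP}\Pr{}_\Lambda(|\widehat I|\ge c_*)\ge\frac12-2\epsilon-\frac C{\sqrt{C_0}}-\frac5{C_0}\ge\frac14
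\]
when $C_0$ and then $C_1$ are large enough. The expected length is therefore at least $c_*/4$. Since $4A'B'\ge(\Delta_A+\sqrt{K_A})(\Delta_B+\sqrt{K_B})$, \eqref{eq:choice} and the parametric bound complete the proof. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

\begin{proof}
We use the laws in Lemma~\ref{lem:equiv}. The mean cell size, the intraclass correlations, and $\theta(\nu_c)=c$ follow from \eqref{eq:functionals} and \eqref{eq:moments}. For one cell,
\[
\E n=5\pi\ell,\qquad\E T=\pi\E(z_3+z_1z_2)=0,\qquad
\E U_A=5\pi^2\ell^2\gamma_1,\qquad\E U_B=5\ell^2\gamma_2.
\]
Thus $\theta_T=0$ and $\delta=c_*$, which proves (i) and (ii).

For (iii), take $s=s_0G^{-1/4}$ and $t=t_0G^{-1/4}$, where $s_0,t_0\le1/3$ and $t_0^2/s_0^2=\E U_A/\E U_B$. The statistics $n$, $T$, and those in \eqref{eq:radius} are sums of i.i.d.\ integrable cell contributions. By the strong law, $T/n\to0$, and the terms of $r$ involving $V$ and $L$ are $O(\sqrt G)$. The remaining terms, divided by $n$, converge to $\delta$.
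\end{proof}

\subsection{Proof of Proposition~\ref{prop:pointwise}}

\begin{proof}
We establish validity by Chebyshev's inequality and convergence by compactness. At a fixed population, $F_0$ is Poisson and every other $F_k$ is a sum of independent indicators. Hence $\Var F_k\le\E F_k$, and the true population violates \eqref{eq:J} with probability at most $\sum_{k\ge0}\alpha/\{2(k+1)^2\}<\alpha$.

Now fix $\nu$ and a realization along which every $F_k/G$ converges to its one-cell mean. Let $\Lambda'_G$ be any sequence of populations satisfying \eqref{eq:J}. For each fixed $k$, that condition bounds $|\sqrt{F_k}-\sqrt{\E_{\Lambda'_G}F_k}|$, so $\E_{\Lambda'_G}F_k/G$ has the same limit as $F_k/G$.

Write each nonzero cell intensity of $\Lambda'_G$ as $m_gp_g$, where $m_g>0$ and $p_g$ is a distribution over person types. Define $\mu_G=G^{-1}\sum_gm_g\delta_{(m_g,p_g)}$ on the compact product of $[0,\infty]$ and the simplex. Let $\mu$ be the corresponding measure $m\,d\nu$. The total mass of $\mu_G$ converges to that of $\mu$, by the case $k=0$. Every subsequence therefore has a further subsequence with a weak limit $\mu'$.

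A pattern $o$ with $|o|\ge1$ persons has probability $e^{-m}m^{|o|}P_o(p)/|o|!$, where $P_o(p)$ is its probability for $|o|$ independent draws from $p$. After division by $m$, this function is continuous on the compact space and vanishes at $m=\infty$. Its integrals under $\mu'$ and $\mu$ thus agree. Summing over patterns of size $j+1$ gives
\[
\int e^{-m}m^j\,d\mu'=\int e^{-m}m^j\,d\mu\qquad\text{for all }j\ge0.
\]
These integrals determine the Taylor series at one of the Laplace transforms of the $m$-marginals, so the marginals agree on $[0,\infty)$. Since total masses agree, $\mu'$ has no mass at infinity, and like $\mu$ it has none at zero. Consequently $\nu'=\mu'/m+\nu(\{0\})\delta_0$ is a probability law with the same pattern distribution as $\nu$. Along the subsequence,
\[
\theta(\Lambda'_G)=\frac{\int\E_p[Sa(X)b(Y)]\,d\mu_G}{\int\E_p[S]\,d\mu_G}\longrightarrow\theta(\nu')\in\Theta(\nu),
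\]
because the denominator converges to the positive mean number of participants per cell. Convexity of $\Theta(\nu)$ extends the conclusion to the convex hull $J$.

For the converse, take any $\nu'$ with the same pattern distribution as $\nu$. Under $\nu'$, the target converges to $\theta(\nu')$, so a valid interval comes within $\epsilon$ of that value with probability at least $1-\alpha-o(1)$. This event has the same probability under $\nu$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:digits}}

\begin{proof}
The vectors in \eqref{eq:digits} have unit norm, so $h=1$, coverage holds, and Proposition~\ref{prop:valid} applies. If $Z$ is uniform and independent, then $\E[\phi(Q,Z)\mid Q,S,X,Y]=0$, and hence $\mu_A=\mu_B=0$. For two distinct persons with the same name, the squared weight has mean $1/d+(1-1/d)/(d-1)^2=1/(d-1)$. This gives $K_A$ and $K_B$. Proposition~\ref{prop:minimax}(i) now applies with $R\le N^{-1/2}+\sqrt{\lambda/N}$.
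\end{proof}

\end{document}
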